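\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\wSU}{\widetilde{SU}}

\begin{document}

\title[Counting geodesics on the universal cover of $\SU(1,1)$]{Counting sub-Riemannian and sub-Lorentzian geodesics on the universal cover of $\SU(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grong and Vasil'ev on the number of sub-Riemannian geodesics between two points of the universal cover of $\SU(1,1)$. A single differential identity reduces the count to the shape of the graph of $\sin x/x$. It also yields the distance function and the cut and conjugate loci. The same calculation, with a hyperbola in place of a circle, gives the number of timelike sub-Lorentzian geodesics. Three exceptional cases of the original statements are corrected.
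\end{abstract}
\maketitle

\centerline{\sc Contents}

\qquad 1. Introduction.

\qquad 2. Sub-Riemannian and sub-Lorentzian geodesics.

\qquad 3. The groups $\SU(1,1)$ and $\wSU(1,1)$.

\qquad 4. Sub-Riemannian geodesics on $\wSU(1,1)$.

\qquad 5. Sub-Lorentzian geodesics on $\wSU(1,1)$.

\qquad 6. Proofs of the main results.

\section{Introduction}

Two points of a sub-Riemannian manifold can be joined by many short geodesics, however close they are, and the exact number is known in few examples. The classical one is the Heisenberg group, where one counts the solutions of a scalar equation whose turning points are the roots of $\tan\chi=\chi$, see \cite{Gaveau, BGG}. Contact Carnot groups are studied in \cite{LR}, and the sphere $S^3$ in \cite{CMV}.

Grong and Vasil'ev \cite{GV} solved the problem for the universal cover $\wSU(1,1)$ of $\SU(1,1)$. Their main theorem is the exact number of sub-Riemannian geodesics between any two points \cite[Proposition~2]{GV}. It comes with a formula for the distance \cite[Corollary~1]{GV} and with a sub-Lorentzian counterpart \cite[Proposition~5]{GV}. We give new proofs of all three.

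Optimal geodesics on these groups have been approached in several ways. Boscain and Rossi \cite{BR} found the cut and conjugate loci of $\SL(2)$. Bonnefont \cite{Bon} derived the distance from heat kernel asymptotics. Berestovskii and Zubareva \cite{BZ1, BZ2} obtained shortest arcs, conjugate sets and distances with the help of curves of constant curvature in the hyperbolic plane. D'Alessandro and Cho \cite{DC} described the minimizers in the quotient by rotations, and Kwapisz \cite{Kw} treated Riemannian metrics that degenerate to the sub-Riemannian one. The sub-Lorentzian cut locus and first caustic were found by Podobryaev \cite{Pod}. For the number of all geodesics, optimal or not, the only proofs we know are those of \cite{GV}.

In \cite{GV} the sub-Riemannian endpoint equations are solved for the ratio of the vertical to the horizontal momentum. This requires four cases, a choice of branches of inverse trigonometric functions, and an auxiliary estimate. The sub-Lorentzian count has a separate and longer case analysis. We take as the unknown the determinant $\lambda$ of the initial momentum. Consider the geodesics from the identity to the line $\{(c,w):c\in\mathbb R\}$, with $w\neq0$ fixed. Their squared length $E$, vertical momentum $a$ and final height $c$ satisfy
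\[
E=\frac{|w|^2\lambda}{\sin^2\sqrt\lambda},\qquad 2a\,dc=dE .
\]
So for $a>0$ the height rises and falls together with an elementary function, and the count can be read off with no estimates. The second relation is an instance of the classical Lagrange multiplier rule of isoperimetric problems; we verify it directly in two lines. The coordinates and special functions that we use are those of \cite{GV}, up to notation, and the final counting picture is the one familiar from the Heisenberg group.

Section 2 lists the general facts that we quote, and Section 3 sets up the groups and their geodesics. The sub-Riemannian results are stated in Section 4 and the sub-Lorentzian one in Section 5; the differences from \cite{GV} are recorded in Remarks \ref{remSR} and \ref{remSL}. The proofs are in Section 6.

\section{Sub-Riemannian and sub-Lorentzian geodesics}\label{general}

Let $G$ be a connected Lie group with a bi-invariant pseudo-metric $\rho$, and let $\mathfrak p$ be a non-degenerate subspace of its Lie algebra. The left translates of $(\mathfrak p,\rho|_{\mathfrak p})$ form a sub-Riemannian structure if $\rho|_{\mathfrak p}$ is positive definite, and a sub-Lorentzian one if it has index $1$. Identify covectors with elements $M$ of the Lie algebra by means of $\rho$ and left translation, and write $M_{\mathfrak p}$ for the orthogonal projection of $M$ to $\mathfrak p$. The \emph{normal geodesics} are the curves $\gamma$ arising from the Hamiltonian system of $\frac12\rho(M_{\mathfrak p},M_{\mathfrak p})$, which is
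\begin{equation}\label{ham}
\gamma^{-1}\dot\gamma=M_{\mathfrak p},\qquad \dot M=[M,M_{\mathfrak p}].
\end{equation}
We quote two textbook facts about left-invariant contact sub-Riemannian structures, see \cite{ABB, Mon}.
\begin{itemize}
\item[i)] A horizontal curve of constant nonzero speed is locally length minimizing if and only if it is a normal geodesic. In particular, such a curve is smooth.
\item[ii)] Any two points are joined by a horizontal curve of least length. This length is their distance $d$.
\end{itemize}
Below, a \emph{geodesic} is a nonconstant normal geodesic defined on $[0,1]$, so reparametrizations are not counted. In the sub-Lorentzian case we require, as in \cite{GV}, that it be timelike and future directed. By left invariance we may assume that it starts at the identity.

\section{The groups $\SU(1,1)$ and $\wSU(1,1)$}

\subsection{Notation}
The entire functions
\[
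C(\lambda)=\cos\sqrt\lambda,\qquad S(\lambda)=\frac{\sin\sqrt\lambda}{\sqrt\lambda}=\prod_{n\geq1}\Big(1-\frac{\lambda}{n^2\pi^2}\Big)
\]
satisfy $C^2+\lambda S^2=1$ and $C'=-S/2$. The zeros of $S$ divide the real line into the intervals
\[
I_0=(-\infty,\pi^2),\qquad I_k=\big(k^2\pi^2,(k+1)^2\pi^2\big),\quad k\geq1,
\]
and $S$ has the sign $(-1)^k$ on $I_k$. For $k\geq1$ let $\chi_k$ be the root of $\tan\chi=\chi$ in $(k\pi,k\pi+\frac\pi2)$. Then
\begin{equation}\label{chi}
S'=0\quad\text{and}\quad C=S=\frac{(-1)^k}{\sqrt{1+\chi_k^2}}\qquad\text{at }\lambda=\chi_k^2 .
\end{equation}

\begin{lemma}\label{lemE}
Let $s>0$ and $E(\lambda)=s^2/S(\lambda)^2$. Then $E'>0$ on $I_0$, and $E'$ has the sign of $\lambda-\chi_k^2$ on $I_k$ for $k\geq1$.
\end{lemma}

\begin{proof}
The function $E'/E=2\sum_{n\geq1}(n^2\pi^2-\lambda)^{-1}$ is positive on $I_0$ and strictly increasing on each $I_k$. It vanishes at $\chi_k^2$ by \eqref{chi}.
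\end{proof}

\subsection{The groups}
The elements of $\SU(1,1)$ are the matrices
\[
\begin{pmatrix} z&w\\ \bar w&\bar z\end{pmatrix}=\re z-(\re w)X+(\im w)Y-(\im z)Z,\qquad |z|^2-|w|^2=1,
\]
where
\[
X=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad Z=\begin{pmatrix}-i&0\\0&i\end{pmatrix}.
\]
These three matrices span the Lie algebra. They anticommute, and $X^2=Y^2=-Z^2=1$. Hence the bi-invariant metric $\rho(A,B)=\frac12\operatorname{trace}(AB)$ satisfies $A^2=\rho(A,A)$. The universal cover $\wSU(1,1)$ consists of the pairs $(c,w)\in\mathbb R\times\mathbb C$. Its identity is $\tilde1=(0,0)$, and the covering map is given by $z=\sqrt{1+|w|^2}\,e^{ic}$.

We take $\mathfrak p=N^\perp$. The choice $N=Z$ gives the sub-Riemannian structure, which is contact because $[X,Y]=-2Z$. The choice $N=X$ gives the sub-Lorentzian one, in which $\eta Y+\zeta Z$ is timelike and future directed when $\zeta>|\eta|$.

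\subsection{Geodesics and their endpoints}
Let $A=P+aN$ with $P\in\mathfrak p$ and $a\in\mathbb R$. Differentiation shows that the solution of \eqref{ham} with $\gamma(0)=\tilde 1$ and $M(0)=A$ is the well-known one \cite{Mon, BR},
\begin{equation}\label{geo}
\gamma(t)=e^{tA}e^{-taN},\qquad M(t)=e^{taN}Ae^{-taN},\qquad \gamma^{-1}\dot\gamma=Pe^{-2taN}.
\end{equation}
Right multiplication by $e^{\theta N}$ acts on $\mathfrak p$ as a rotation if $N=Z$, and as a boost if $N=X$. So geodesics correspond bijectively to pairs $(P,a)$, where $P\neq0$ if $N=Z$, and $P$ is timelike and future directed if $N=X$. The length is $r=|\rho(P,P)|^{1/2}$.

Put $\lambda=\det A=-\rho(A,A)$. Then $A^2=-\lambda$, so $e^A=C+SA$ in $\SU(1,1)$; here and below $C$ and $S$ are evaluated at $\lambda$. Thus $\gamma(1)$ projects to
\begin{equation}\label{end}
(C+aSN)e^{-aN}+SPe^{-aN},
\end{equation}
with the first term in $\spn\{1,N\}$ and the second in $\mathfrak p$. To obtain $\gamma(t)$, replace $(P,a,\lambda)$ by $(tP,ta,t^2\lambda)$.

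\section{Sub-Riemannian geodesics on $\wSU(1,1)$}

\subsection{Number and length}
For $s\geq0$ and $k\geq1$ define
\[
b_k(s)=\sqrt{s^2+\chi_k^2(1+s^2)},\qquad c_k(s)=b_k-\tan^{-1}b_k-k\pi .
\]
Since $k\pi=\chi_k-\tan^{-1}\chi_k$, we also have $c_k=b_k-\chi_k-\tan^{-1}\frac{b_k-\chi_k}{1+\chi_kb_k}$, which is the form used in \cite{GV}. From $c_k(0)=0$ and $dc_k/ds=sb_k/(1+s^2)$ we see that
\begin{equation}\label{order}
0<c_1(s)<c_2(s)<\cdots\to\infty\qquad\text{for }s>0.
\end{equation}
The main theorem is the following.

\begin{proposition}[{\cite[Proposition 2]{GV}}]\label{SR}
Let $\tilde g=(c,w)\neq\tilde1$.
\begin{itemize}
\item[(a)] If $w=0$, the geodesics from $\tilde1$ to $\tilde g$ form one circle for each $k\geq1$. The $k$-th circle is an orbit of the isometries $(c,w)\mapsto(c,e^{i\theta}w)$, and its members have length $\sqrt{c^2+2k\pi|c|}$.
\item[(b)] If $c=0$, exactly one geodesic reaches $\tilde g$, and it lies in the plane $c=0$.
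\item[(c)] If $c\neq0$ and $w\neq0$, the number of geodesics from $\tilde1$ to $\tilde g$ is
\[
\begin{cases}
1&\text{if }\ |c|<c_1(|w|),\\
2k&\text{if }\ |c|=c_k(|w|),\\
2k+1&\text{if }\ c_k(|w|)<|c|<c_{k+1}(|w|).
\end{cases}
\]
\end{itemize}
\end{proposition}

\begin{corollary}[{cf.\ \cite[Corollary 1]{GV}}]\label{dist}
Let $d$ be the distance from $\tilde1$ to $(c,w)$, and put $s=|w|$, $R=\sqrt{1+s^2}$.
\begin{itemize}
\item[(a)] If $w=0$, then $d=\sqrt{c^2+2\pi|c|}$.
\item[(b)] If $w\neq0$, the minimizer is unique and $d=s/S(\lambda)$, where $\lambda$ is the only solution of
\[
|c|=\sqrt{\lambda+\frac{s^2}{S(\lambda)^2}}-\cos^{-1}\frac{C(\lambda)}{R},\qquad -(\sinh^{-1}s)^2\leq\lambda<\pi^2 .
\]
\item[(c)] In terms of elementary functions, {\rm(b)} reads as follows. Put $c_*=s-\tan^{-1}s$ and $c^*=\frac\pi2(R-1)$. Then $d=\sinh^{-1}s$ if $c=0$, and $d=s$ if $|c|=c_*$. Otherwise $d$ is given by the table, where $\beta$ is the only solution of $|c|=\beta d-\varphi$ in the indicated range.
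\end{itemize}
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c}
|c|&\beta&d&\varphi\\ \hline
(0,c_*)&(0,1)&\frac{\sinh^{-1}(s\sqrt{1-\beta^2})}{\sqrt{1-\beta^2}}&\sin^{-1}\frac{\beta s}{R}\\
(c_*,c^*]&(1,R/s]&\frac{\sin^{-1}(s\sqrt{\beta^2-1})}{\sqrt{\beta^2-1}}&\sin^{-1}\frac{\beta s}{R}\\
(c^*,\infty)&(1,R/s]&\frac{\pi-\sin^{-1}(s\sqrt{\beta^2-1})}{\sqrt{\beta^2-1}}&\pi-\sin^{-1}\frac{\beta s}{R}
\end{array}
\]
\end{corollary}

\begin{remark}\label{remSR}
For $w=0$ the value $d=|c|$ is stated in \cite[Corollary 1(a)]{GV}. This is a slip: the lengths computed in \cite[Section 6.1]{GV} lead to the value above.
\end{remark}

\subsection{Cut and conjugate points}
The \emph{cut locus} is the set of points joined to $\tilde1$ by at least two minimizers. The \emph{$n$-th conjugate locus} consists of the points $\gamma(t_n)$ in \eqref{geo}, where $P\neq0$ and $t_n$ is the $n$-th positive time at which $tA$ is a critical point of the endpoint map $A\mapsto\gamma(1)$. Both come out of the proof of Proposition \ref{SR}.

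\begin{corollary}[{cf.\ \cite{BR} and \cite[Section 4.3]{GV}}]\label{conj}
The cut locus and all odd conjugate loci are equal to $\{(c,0):c\neq0\}$. The $2k$-th conjugate locus is $\{(c,w): w\neq0,\ |c|=c_k(|w|)\}$.
\end{corollary}

\section{Sub-Lorentzian geodesics on $\wSU(1,1)$}

Let $\Xi=\{(-k\pi,w):k\geq1,\ w\in\mathbb R\}$, and for $k\geq0$ let
\[
U_k=\{(c,w):\ -(k+1)\pi<c<-k\pi,\ \ |\im z|>|\im w|\}.
\]
On $U_k$ we use the functions
\[
s=\sqrt{(\im z)^2-(\im w)^2},\qquad x=(-1)^k\re z,\qquad y=(-1)^{k+1}\re w,
\]
which satisfy $x^2-y^2=1-s^2$. For $k\geq1$ put $\omega_k=|\sin\chi_k|$ and $p_k=|\cos\chi_k|$, and for $s>\omega_k$ put
\[
F_k(s)=p_k(\cosh\alpha-\alpha\sinh\alpha),\qquad\text{where }\ \alpha=\frac{\sqrt{s^2-\omega_k^2}}{p_k}.
\]

\begin{proposition}[{cf.\ \cite[Proposition 5]{GV}}]\label{SL}
Every timelike future directed geodesic from $\tilde1$ ends in $\Xi$ or in some $U_k$.
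\begin{itemize}
\item[(a)] A point of $\Xi$ is reached by a one-parameter family of geodesics, which is an orbit under conjugation by $e^{\theta X}$, $\theta\in\mathbb R$.
\item[(b)] A point of $U_0$ is reached by one geodesic if $x<1-s^2/2$, and by none otherwise.
\item[(c)] A point of $U_k$, $k\geq1$, is reached by exactly one geodesic if $s\leq\omega_k$, or if $s\leq1$ and $x\leq0$. At the remaining points of $U_k$ the number of geodesics is
\[
\begin{array}{c|ccc}
&x<F_k(s)&x=F_k(s)&x>F_k(s)\\ \hline
\omega_k<s<1&3&2&1\\
s\geq1&2&1&0
\end{array}
\]
\end{itemize}
\end{proposition}

\begin{remark}\label{remSL}
Our $x$ and $F_k(s)$ are $x_1$ and $F(s,\omega_k)$ in \cite[Section 5.2]{GV}. Part (b) describes the set $\Omega_0$ defined there, and the counts $1,2,3$ in (c) correspond to the sets $A_k,B_k,C_k$. (One should read $\omega_k<s<1$ for $s<\omega_k$ in the definition of $B_k$, and $x_1$ for $x_2$ in that of $C_k$.) There are two differences. First, the points with $\omega_k<s<1$ and $x=\sqrt{1-s^2}$ are placed in $B_k$ in \cite{GV}, but three geodesics reach them: one with $a=0$ and two with opposite values of $a$. Second, the family in (a) is called countable in \cite[Proposition 5]{GV}, although the proof there also leaves a real parameter free.
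\end{remark}

\section{Proofs of the main results}

\subsection{Proof of Proposition \ref{SR}}\label{proofSR}
Here $N=Z$ and $\lambda=a^2-r^2$. Let $v$ be the upper right entry of $P$, so that $|v|=r$. By \eqref{end}, $z=(C-iaS)e^{ia}$, and the endpoint is
\begin{equation}\label{endSR}
w=vSe^{-ia},\qquad c=a-\varphi,
\end{equation}
where $\varphi$ is the argument of $C+iaS$, continued from $0$ along the path $C(t^2\lambda)+itaS(t^2\lambda)$, $0\leq t\leq1$. Changing the sign of $a$ changes the signs of $\varphi$ and $c$. For $a>0$ the path stays in the first quadrant if $\lambda\leq0$, and it is the elliptic arc $\cos mt+i\frac am\sin mt$ if $\lambda=m^2$, $m>0$. So for $a>0$,
\begin{equation}\label{phi}
k\pi<\varphi<(k+1)\pi\ \text{ if }\lambda\in I_k,\qquad \varphi=k\pi\ \text{ if }\lambda=k^2\pi^2,\ k\geq1 .
\end{equation}

We have $w=0$ exactly when $\lambda=k^2\pi^2$ for some $k\geq1$. Then $|a|>k\pi$ and $c=a-k\pi\sgn a$. Thus $c\neq0$ and $k$ determine $a$ and $r^2=a^2-k^2\pi^2=c^2+2k\pi|c|$, while the argument of $v$ is free. This proves (a).

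Now fix $w\neq0$, and put $s=|w|$, $R=\sqrt{1+s^2}$ and $E=s^2/S^2$. The first equation in \eqref{endSR} determines $v$ from $(\lambda,a)$ and gives $r^2=E$. Therefore the geodesics ending on the line $\mathbb R\times\{w\}$ correspond bijectively to the solutions $(\lambda,a)$ of
\begin{equation}\label{aSR}
a^2=\lambda+E(\lambda).
\end{equation}
The right side is positive on $I_k$ for $k\geq1$. On $I_0$ it increases and vanishes at $\lambda_0=-(\sinh^{-1}s)^2$. So there is one geodesic with $a=0$, and it lies in the plane $c=0$. The others come in pairs with opposite $a$, one pair for each $\lambda>\lambda_0$ with $S(\lambda)\neq0$. They end at the heights $c=\pm f(\lambda)$, where $f=a-\varphi$ is computed with $a>0$.

Since $|C+iaS|=|z|=R$ is constant, we have $C=R\cos\varphi$ and $aS=R\sin\varphi$. Differentiating in $\lambda$ gives $-S/2=C'=-aS\varphi'$, while \eqref{aSR} gives $2aa'=1+E'$. Hence
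\begin{equation}\label{key}
2a\varphi'=1,\qquad 2af'=E'.
\end{equation}

At the zeros of $S$ we have $f\to\infty$, because $a\to\infty$ and $\varphi$ stays bounded. As $\lambda\downarrow\lambda_0$, both $a$ and $\varphi$ tend to $0$. At $\lambda=\chi_k^2$, equations \eqref{chi} and \eqref{aSR} give $\tan\varphi=a=b_k$, so $f=c_k(s)$ by \eqref{phi}. Now \eqref{key} and Lemma \ref{lemE} show that
\begin{itemize}
\item on $(\lambda_0,\pi^2)$ the function $f$ increases strictly from $0$ to $\infty$;
\item on $I_k$, $k\geq1$, it decreases strictly from $\infty$ to $c_k(s)$ and then increases strictly to $\infty$.
\end{itemize}
In particular $f>0$, which proves (b). For $c\neq0$, the equation $f(\lambda)=|c|$ has one root in $(\lambda_0,\pi^2)$. It has two, one or no roots in $I_k$ according as $|c|$ is greater than, equal to or less than $c_k(s)$. By \eqref{order}, this proves (c). \qed

\subsection{Proof of Corollary \ref{dist}}
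We use the standard corner argument. A geodesic with $\lambda>\pi^2$ meets the line $w=0$ at the time $\pi/\sqrt\lambda<1$. Replace $P$ by $-P$ on the arc up to that time. The new curve has the same endpoints and the same constant speed, but its velocity jumps by \eqref{geo}. By i) of Section~\ref{general}, neither curve is minimizing. So the minimizers, which exist by ii), have $\lambda\leq\pi^2$. Parts (a) and (b) now follow from Section~\ref{proofSR}, since $\varphi=\cos^{-1}(C/R)$ for $a\geq0$ and $\lambda\in I_0$.

For (c), take $a\geq0$ and put $\beta=a/d$. Then $|c|=\beta d-\varphi$, and
\[
\lambda=d^2(\beta^2-1),\qquad \sin^2\sqrt\lambda=s^2(\beta^2-1),\qquad \sin\varphi=\beta s/R .
\]
Moreover, $\cos\varphi$ has the sign of $C$, $f(0)=c_*$ and $f(\pi^2/4)=c^*$. By the middle equation, $\lambda\mapsto\beta$ maps $(\lambda_0,0)$ bijectively onto $(0,1)$, and each of $(0,\pi^2/4]$ and $[\pi^2/4,\pi^2)$ bijectively onto $(1,R/s]$. Solving for $d$ and $\varphi$ on these intervals gives the three rows. The two special values come from $\lambda=\lambda_0$ and $\lambda=0$. \qed

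\subsection{Proof of Corollary \ref{conj}}
The cut locus is given by Corollary \ref{dist}(b) and Proposition~\ref{SR}(a). Initial data with $S=0$ are critical, since the endpoint does not depend on the argument of $v$. Where $S\neq0$, the pair $(w,\varphi)$ is a local coordinate system on the initial data: one recovers $\lambda$, $a$ and $v$ smoothly from $C=R\cos\varphi$, $aS=R\sin\varphi$ and \eqref{endSR}. In these coordinates the endpoint map is $(w,\varphi)\mapsto(w,c)$, and its Jacobian is $\partial c/\partial\varphi=E'(\lambda)$. This holds by \eqref{key} for $a>0$, and by symmetry and continuity for $a\leq0$. So the critical points are those with $\sqrt\lambda$ in the sequence $\pi<\chi_1<2\pi<\chi_2<\cdots$. Their images were found in Section~\ref{proofSR}. \qed

\subsection{Proof of Proposition \ref{SL}}

\subsubsection{Reduction to a hyperbola}
Here $N=X$ and $\lambda=r^2-a^2$, and \eqref{end} reads
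\begin{equation}\label{endSL}
\re z\mp\re w=(C\pm aS)e^{\mp a},\qquad (\im w)Y-(\im z)Z=SPe^{-aX}.
\end{equation}
The vector $Pe^{-aX}$ is timelike and future directed. So $\im z$, and with it $\sin c$, has the sign of $-S$, and $(\im z)^2-(\im w)^2=r^2S^2$. If $\lambda=k^2\pi^2$, $k\geq1$, then $z=(-1)^k\cosh a$ and $w=(-1)^k\sinh a$. Apply these facts to the initial arcs of a geodesic. They show that $z$ starts into the lower half-plane and meets the real axis only when $S(t^2\lambda)=0$, crossing its negative and positive halves alternately. Consequently, the endpoint lies in $U_k$ if $\lambda\in I_k$, and it is $(-k\pi,(-1)^k\sinh a)\in\Xi$ if $\lambda=k^2\pi^2$, $k\geq1$. In the latter case it determines $k$, $a$ and $r$, and the direction of $P$ is free. This proves the first assertion and (a).

Now take a point of $U_k$ and fix its values of $\im z$ and $\im w$, and hence $s$. The points of $U_k$ with these values are parametrized by $(x,y)$ on the hyperbola $\Gamma=\{x^2-y^2=1-s^2\}$. The second equation in \eqref{endSL} determines a timelike future directed $P$ from $(\lambda,a)\in I_k\times\mathbb R$, with $r^2=E=s^2/S^2$. So the geodesics ending on $\Gamma$ correspond bijectively to the solutions of
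\begin{equation}\label{aSL}
a^2=E(\lambda)-\lambda,\qquad\lambda\in I_k .
\end{equation}
Put $(p,q)=(-1)^k(C,aS)$. Then \eqref{aSL} says that $(p,q)\in\Gamma$. The map $\lambda\mapsto p$ is a decreasing diffeomorphism of $I_k$ onto $(-1,1)$ if $k\geq1$, and onto $(-1,\infty)$ if $k=0$. Thus our geodesics are parametrized by the points $(p,q)\in\Gamma$ with $p$ in this range, and their endpoints are given by
\begin{equation}\label{boost}
x\pm y=(p\pm q)e^{\mp a}.
\end{equation}

\subsubsection{Motion of the endpoint}
By a \emph{branch} we mean a component of $\Gamma\setminus\{(0,0)\}$. The map \eqref{boost} preserves each branch. The origin, which lies on $\Gamma$ when $s=1$, is reached exactly once, as claimed. Parametrize a branch by a hyperbolic angle $\varphi\in\mathbb R$, so that $p\pm q$ are constant multiples of $e^{\pm\varphi}$. The permitted values of $p$ correspond to a nonempty open interval $J$ of angles, and the endpoint has the angle $\psi=\varphi-a$.

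From $dp/d\varphi=q$ and $C'=-S/2$ we get $d\lambda/d\varphi=-2a$. Then \eqref{aSL} gives $da/d\varphi=1-E'$ where $a\neq0$. This extends to all of $J$ by continuity, since $a$ vanishes at most once. Hence
\begin{equation}\label{keySL}
\frac{d\psi}{d\varphi}=E'(\lambda).
\end{equation}

At a finite end of $J$ we have $S\to0$, so $|a|\to\infty$. At an infinite end with $(p,q)\to(0,0)$ we have $a\to0$. In both cases $|\psi|\to\infty$. The only other possibility is that $k=0$ and $p\to\infty$. Then $\lambda=-m^2$ with $m\to\infty$, and $a^2-m^2=E\to0$. Since $p+|q|\sim 2p\sim e^m$, the number $u=(p+|q|)e^{-|a|}$ tends to $1$, and by \eqref{boost}
\[
x=\frac12\Big(u+\frac{1-s^2}{u}\Big)\to1-\frac{s^2}{2}.
\]

\subsubsection{The count}
If $k=0$, then $\psi$ is strictly increasing by \eqref{keySL} and Lemma \ref{lemE}. So the endpoint runs once along the whole branch, except that each end on which $x\to+\infty$ is cut off at $x=1-s^2/2$. This proves (b).

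If $k\geq1$, then $|\psi|\to\infty$ at both ends of $J$, and $d\psi/d\varphi$ has the sign of $p_k-p$. So $\psi$ turns exactly where the branch crosses the line $p=p_k$. At such a point $q^2=s^2-\omega_k^2$, and $q=ap_k$ by \eqref{chi}. The corresponding endpoint therefore has $x=p\cosh a-q\sinh a=F_k(s)$. There are at most two crossings.
\begin{itemize}
\item \emph{No crossing:} $s\leq\omega_k$, or $s\leq1$ and the branch lies in $p<0$. Then $\psi$ is a bijection of $J$ onto $\mathbb R$, and each point is reached once.
\item \emph{One crossing:} $s>1$, or $s=1$ and the branch lies in $p>0$. By the symmetry $(a,q,y)\mapsto(-a,-q,-y)$ we may assume $q>0$, so that $x$ increases with $\psi$. The function $\psi$ rises from $-\infty$ to a maximum and falls back to $-\infty$. This gives the row $2,1,0$.
\item \emph{Two crossings:} $\omega_k<s<1$ and the branch lies in $p>0$. Measure angles from the vertex, so that $\psi$ is odd in $\varphi$ and $x=\sqrt{1-s^2}\cosh\psi$. The function $\psi$ falls from $+\infty$ to a value $-\psi_*$, rises to $\psi_*>0$, and falls to $-\infty$. A value is taken three times, twice or once according as its modulus is less than, equal to or greater than $\psi_*$. This gives the row $3,2,1$.
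\end{itemize}
This proves (c). \qed

\end{document}
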